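# The price of conditional validity: a sharp theory for convex function classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study predictive sets whose coverage given the covariate is at least $1-\alpha$ in finite samples. Without assumptions, such sets are uninformative. We determine their cost whenever the conditional probabilities, as functions of the covariate, are assumed to lie in a convex symmetric class $\mathcal F$. At every regular interior distribution, the smallest expected excess volume over the conditional highest-density set is of order $\sup\{g(x)-n\int g^2\,d\Pi: g\in\mathcal F,\ |g|\le1\}$, where $\Pi$ is the covariate distribution. The constants do not depend on the class, the design or the sample size. The upper bound rests on a finite-sample coverage inequality for calibration with weights of either sign, which we prove by convex order. Three consequences follow. The cost vanishes uniformly over covariate distributions if and only if $\mathcal F$ does not contain arbitrarily many spikes of a fixed height. For $\beta$-Hölder conditional densities with $\beta\ge1$, the minimax excess volume of conditionally valid sets is of order $n^{-2\beta/(2\beta+d_X+\max\{d_X,d_Y\})}$, with no condition on the design. Under pointwise smoothness of any order, we also find the exact asymptotic constant of the cost.

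## 1. Introduction

A predictive set $\hat C$ is *conditionally valid* if
$$\mathbb P\{Y\in\hat C(X)\mid X=x\}\ge1-\alpha\quad\text{for every }x, \tag{1.1}$$
where the probability also averages over the sample. No informative set satisfies (1.1) under all distributions (Vovk, 2012; Lei and Wasserman, 2014; Barber et al., 2021). This leaves two questions. Which assumptions allow (1.1) to hold with nearly the volume of the conditional highest-density set $C^\star(x)$? How much volume does the guarantee then cost?

Ohn (2026) developed a minimax theory for one assumption, Hölder smoothness of the conditional density. In that theory, the coverage given the data can be brought within $\rho_n=(\log n/n)^{\beta/(2\beta+d_X)}$ of its target, and sets of accurate volume can do no better. The resulting sets are not guaranteed to satisfy (1.1), and enlarging them by their coverage error adds volume of order $\rho_n$. We show that (1.1) itself costs polynomially less, and we answer both questions for every convex symmetric function class.

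**The modulus.** Suppose that $x'\mapsto\mathbb P(Y\in A\mid X=x')$ belongs to $\mathcal F$ for every set $A$. The *price* of conditional validity at a distribution $P$ is the smallest expected excess volume under $P$ among procedures that satisfy (1.1) throughout the model. Our main result, Theorem 4.3, states that
$$\text{price at }x\ \asymp\ \sup_{g\in\mathcal F,\ |g|\le1}\Big\{g(x)-n\int g^2\,d\Pi\Big\}. \tag{1.2}$$
For a fixed design, $\sum_i g(X_i)^2$ replaces $n\int g^2d\Pi$. The result holds for every $n$ and separately at every regular interior $P$. The impossibility theorem corresponds to the case in which the right-hand side equals one.

**Signed calibration.** Dual to (1.2) is a choice of regression weights that minimizes the bias, not its square, plus the variance. These weights can be negative, and the rank arguments of conformal prediction then fail. We multiply each weight by an independent exponential variable. The noise of the weighted empirical distribution function then increases in convex order along the score. This yields a coverage bound for arbitrary real weights and arbitrary score distributions (Theorem 4.1).

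**The obstruction.** In the worst case over covariate distributions, the price tends to zero exactly when $\mathcal F$ cannot isolate each of arbitrarily many points by a spike of fixed height (Theorem 4.4). The mechanism behind the impossibility theorem is therefore the only obstruction. Learnability of $\mathcal F$ is not enough: two-layer networks can require exponentially many observations in the dimension.

**Smoothness classes.** For $\beta$-Hölder conditional densities, the minimax excess volume under (1.1) is of order
$$n^{-\beta/(\beta+d_X)}+n^{-2\beta/(2\beta+d_X+d_Y)}$$
(Theorem 5.1). The second term is the cost of learning the shape of the set. Thus conditional validity does not affect the rate when $d_X\le d_Y$, and it determines the rate when $d_X>d_Y$. Theorem 5.2 gives the exact constant of the price under pointwise smoothness.

**Related work.** From Ohn (2026) we take the volume decomposition, the device of scoring all responses at the target covariate, and the lower bound for the shape term in Theorem 5.1. The coverage lower bound of that paper concerns coverage given the data, so it does not conflict with our results.

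Weighted conformal methods (Tibshirani et al., 2019; Barber et al., 2023) and localized ones (Guan, 2023; Hore and Barber, 2025) use nonnegative weights. For localized methods, Min, Peng and Zou (2026) and Conrad et al. (2026) bound the conditional coverage error at regression rates. Bugni, Canay and Kim (2026) bound the coverage loss of nearest-neighbor conformal sets at a fixed covariate. Gibbs, Cherian and Candès (2025) guarantee coverage under a class of reweightings of $\Pi$. Efficiency at one distribution subject to validity over a model is studied by Hoff (2023) and by Tibshirani, Barber and Ramdas (2026). We know of no earlier characterization of the volume required by (1.1) over general function classes.

Moduli of continuity govern estimation and confidence intervals for linear functionals over convex classes (Donoho, 1994; Cai and Low, 2004; Armstrong and Kolesár, 2018). Our weights come from the same duality, and those of Section 5.2 are of the type found by Sacks and Ylvisaker (1978). Our lower bound uses a change of measure in the manner of Brown and Low (1996). Exponential multipliers are familiar from the Bayesian bootstrap (Rubin, 1981), which Lou and Luo (2026) combine with likelihood-ratio weights for conformal prediction. The spike condition is a relative of the star number (Hanneke and Yang, 2015; Foster et al., 2021).

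**Notation.** We write $\gamma=1-\alpha$, $\lambda$ for Lebesgue measure, $\triangle$ for symmetric difference and $|\cdot|$ for the Euclidean norm. In Sections 2–4 and their proofs, $c$ and $C$ are positive constants that depend only on $\alpha$ and the constant $K$ of Assumption 2.2. In Section 5 they may also depend on the smoothness parameters and the dimensions.

**Organization.** Section 2 defines the model and the modulus. Section 3 gives the lower bound, and Section 4 the procedure and the matching upper bounds. Section 5 treats smoothness classes. All proofs are in the appendices.

## 2. Setting and assumptions

### 2.1 Models and validity

The covariate space $\mathcal X$ is standard Borel, and $\mathcal Y=[0,1]^{d_Y}$. Under a Markov kernel $Q$, the responses $Y_i\sim Q_{X_i}$, $i\le n$, are independent given the covariates. Let $\hat\nu$ be the counting measure of $X_1,\dots,X_n$. In a *fixed design*, the covariates are deterministic and we set $\nu=\hat\nu$. In a *random design*, they are i.i.d. from $\Pi$ and we set $\nu=n\Pi$.

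**Assumption 2.1 (Function class).** $\mathcal F$ is a convex class of measurable functions on $\mathcal X$ that satisfies $\mathcal F=-\mathcal F$ and contains the constant $2$. The class $\mathcal F_1=\{g\in\mathcal F:|g|\le1\}$ has a countable subclass that is dense in it in $L^2(\mu)$ for every finite measure $\mu$.

The last condition serves only to ensure measurability. The model is
$$\mathcal M(\mathcal F)=\{Q:\ x'\mapsto Q_{x'}(A)\text{ belongs to }\mathcal F\text{ for every Borel }A\subset\mathcal Y\}.$$
Its members need not have densities. A jointly measurable, possibly randomized predictive set is *valid* if $\mathbb E_Q\,Q_x(\hat C(x))\ge\gamma$ for all $x$ and all $Q\in\mathcal M(\mathcal F)$. This is (1.1).

### 2.2 Regularity conditions

We measure volume under a kernel $P$ with densities $p(\cdot\mid x')$.

**Assumption 2.2 (Regularity at $x$).** For some $K\ge1$, we have $p(y\mid x')\le K$ for all $x',y$. Writing $p=p(\cdot\mid x)$, there is a level $t_\star$ such that $C^\star=\{p\ge t_\star\}$ has $P_x(C^\star)=\gamma$ and, with $\Delta(y)=|p(y)-t_\star|$,
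$$\lambda\{\Delta\le\epsilon\}\le K\epsilon\qquad(\epsilon>0), \tag{2.1}$$
$$\min\big(P_x\{t_\star<p<t_\star+\epsilon\},\ P_x\{t_\star-\epsilon<p<t_\star\}\big)\ge\epsilon/K\qquad(0<\epsilon\le1/K). \tag{2.2}$$

This is the usual two-sided margin condition with exponent one. It implies $\alpha\le t_\star\le K$. We call $P$ *interior* if $P\in\mathcal M(\mathcal F/2)$ and $p(y\mid x')\ge1/K$ for all $x',y$. For example, $P$ is interior for every $\mathcal F$ if $Y$ is independent of $X$ and has density at least $1/K$.

The *excess volume* and the *price* are
$$R_P(\hat C,x)=\mathbb E_P\lambda(\hat C(x))-\lambda(C^\star),\qquad R_P^\star(x)=\inf_{\hat C\text{ valid}}R_P(\hat C,x).$$
The procedures in the infimum may use $P$ and the design. The price thus isolates the cost of the guarantee from the cost of estimating the density. As in Ohn (2026, Lemma 3.1), every Borel set $A$ satisfies
$$t_\star\{\lambda(A)-\lambda(C^\star)\}=P_x(A)-\gamma+\int_{A\triangle C^\star}\Delta\,d\lambda, \tag{2.3}$$
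because $(1_A-1_{C^\star})(t_\star-p)=1_{A\triangle C^\star}\Delta$.

### 2.3 The modulus

Define
$$\varrho(x;\nu)=\sup_{g\in\mathcal F_1}\Big\{g(x)-\int g^2d\nu\Big\},\qquad b(w)=\sup_{g\in\mathcal F_1}\Big|g(x)-\int wg\,d\nu\Big|.$$
Constant functions show that $\varrho\ge1/(4n)$, and clearly $\varrho\le1$.

**Lemma 2.3 (Duality).** $\varrho(x;\nu)=\min_{w\in L^2(\nu)}\{b(w)+\frac14\int w^2d\nu\}$, and the minimizer satisfies $|w|\le2$.

The modulus for estimating $g(x)$ is $\varpi=\sup\{g(x):g\in\mathcal F_1,\int g^2d\nu\le1\}$. Scaling $g$ gives $\varpi^2/4\le\varrho\le\varpi$. For Hölder classes, the order of $\varrho$ lies strictly between these two bounds.

## 3. Lower bound for the excess volume

**Theorem 3.1 (Lower bound).** Suppose that Assumptions 2.1 and 2.2 hold and that $P$ is interior. For every $n$, every fixed or random design and every valid $\hat C$,
$$R_P(\hat C,x)\ge c\,\varrho(x;\nu).$$

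The proof moves mass proportional to $g(x')$ out of $C^\star$ at each covariate $x'$. A valid procedure must compensate in one of two ways. It can overcover under $P$, which costs volume linearly. It can also react to the data, which makes it fluctuate under $P$ and costs volume quadratically.

**Remark 3.2 (No adaptation).** The bound holds even when $Y$ is independent of $X$. The price is therefore set by the class over which validity is claimed, and no procedure can lower its order by discovering that the truth is smoother.

## 4. Optimal signed calibration

### 4.1 The procedure

Let $\eta_1,\dots,\eta_n$ be standard exponential and let $\xi$ be standard logistic, all independent of each other and of the data. For scores $S_i$, weights $w\in\mathbb R^n$ and $\sigma>0$, set
$$\hat F(t)=\sum_{i=1}^nw_i\eta_i1\{S_i<t\}+\sigma\xi,\qquad \bar N=\sum_{i=1}^nw_i(\eta_i-1)+\sigma\xi. \tag{4.1}$$

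**Theorem 4.1 (Coverage with real weights).** Let $S_0,\dots,S_n$ be independent real random variables such that
$$\sum_{i=1}^nw_i\,\mathbb P(S_i<t)\le\mathbb P(S_0<t)+b\qquad(t\in\mathbb R).$$
Then, for every $\tau\in\mathbb R$,
$$\mathbb P\{\hat F(S_0)\le\tau\}\ge\mathbb E\min\{1,\ \tau-b-\bar N\}.$$

The right-hand side does not involve the distributions of the scores. When $\tau-b$ is bounded away from one, it equals $\tau-b-O(|w|^2+\sigma^2)$. A concentration argument would instead lose a term of order $|w|$.

Let $\hat a(\cdot\mid x)$ be any ranking function, such as a density estimate, that is independent of $Y_1,\dots,Y_n$ given the covariates. Order $\mathcal Y$ by decreasing $\hat a(\cdot\mid x)$, break ties lexicographically, and let $s(y)$ be the volume of the responses that precede $y$.

> **Algorithm 1 (Signed calibration at $x$).**
> 1. Compute the minimizer $w$ of Lemma 2.3 for $\hat\nu$. Set $w_i=w(X_i)$, $b=b(w)$ and $\sigma=4\varrho(x;\hat\nu)^{1/2}$.
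> 2. Find $\tau$ with $\mathbb E\min\{1,\tau-b-\bar N\}=\gamma$.
> 3. Form $\hat F$ from the scores $S_i=s(Y_i)$, and return $\hat C(x)=\{y:\hat F(s(y))\le\tau\}$.

Step 1 is a convex program in the covariates alone. The function $\hat F$ need not be monotone, and we do not replace it by an envelope. The output is therefore a union of bands of the ranking.

### 4.2 Theory of Algorithm 1

We measure the accuracy of the ranking, conditionally on the covariates, by
$$\delta^2=\int_0^\infty\epsilon\,\Theta(\epsilon)\,d\epsilon,\qquad\Theta(\epsilon)=\sup_y\mathbb P\{|\hat a(y\mid x)-p(y\mid x)|>\epsilon\}.$$
This is a pointwise mean squared error with a common tail bound. It does not require accuracy in sup-norm.

**Theorem 4.2 (Validity and volume).** Under Assumption 2.1, the following hold for the output of Algorithm 1, conditionally on the covariates.

(i) For every ranking function, $\hat C$ is valid.

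(ii) If $P\in\mathcal M(\mathcal F)$ satisfies Assumption 2.2, then $R_P(\hat C,x)\le C\{\varrho(x;\hat\nu)+\delta^2\}$.

Part (i) uses the model only for the sets $\{s<t\}$. It therefore also applies when only the conditional distribution function of the score is assumed to lie in $\mathcal F$.

**Theorem 4.3 (The price of conditional validity).** Suppose that Assumptions 2.1 and 2.2 hold and that $P$ is interior. For every $n$ and every fixed or random design,
$$c\,\varrho(x;\nu)\le R_P^\star(x)\le C\varrho(x;\nu),$$
where $c$ and $C$ depend only on $\alpha$ and $K$.

### 4.3 Unknown covariate distributions

Algorithm 1 does not use $\Pi$. To describe what is possible when $\Pi$ is unrestricted, let
$$\mathfrak R_n(P)=\inf_{\hat C}\sup_\Pi\int R_P(\hat C,x)\,\Pi(dx),\qquad\mathfrak r_n(\mathcal F)=\sup_\Pi\int\varrho(x;n\Pi)\,\Pi(dx),$$
where the infimum is over procedures that are valid under every $\Pi$. The *spike height* $\mathfrak h(\mathcal F)$ is the supremum of the $\epsilon\ge0$ with the following property: for every $m$ there are $x_1,\dots,x_m\in\mathcal X$ and $g_1,\dots,g_m\in\mathcal F_1$ such that
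$$g_j(x_j)\ge\epsilon,\qquad|g_j(x_i)|\le1/m\quad(i\ne j).$$

**Theorem 4.4 (Characterization over all designs).** Suppose that Assumption 2.1 holds.

(i) For every $\Pi$ and an independent $X_0\sim\Pi$, we have $\mathbb E\varrho(X_0;\hat\nu)\le4\mathfrak r_n(\mathcal F)$.

(ii) If $P$ is interior and satisfies Assumption 2.2 at every $x$, then $c\,\mathfrak r_n(\mathcal F)\le\mathfrak R_n(P)\le C\mathfrak r_n(\mathcal F)$.

(iii) $\mathfrak r_n(\mathcal F)$ decreases to $\mathfrak h(\mathcal F)$. Hence, in (ii), $\mathfrak R_n(P)\to0$ if and only if $\mathfrak h(\mathcal F)=0$.

**Example 4.5.**

(a) *No assumption.* If $\mathcal F$ contains all measurable functions and $\Pi\{x\}=0$, the indicator of $\{x\}$ gives $\varrho(x;n\Pi)=1$.

(b) *Linear classes.* Let $\mathcal F$ be an $m$-dimensional space of bounded functions, with projection kernel $k$ in $L^2(\Pi)$. Then $\varrho(x;n\Pi)\le k(x,x)/(4n)$ almost everywhere, and $\mathfrak r_n\le m/(4n)$.

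(c) *Kernel classes.* Let $\mathcal F$ be a ball of radius $L$ in a separable reproducing kernel Hilbert space with a bounded kernel whose eigenvalues under $\Pi$ are $\mu_j$. Adding $r(L^2-\|g\|^2)\ge0$ to the objective and maximizing over the whole space gives
$$\int\varrho(x;n\Pi)\,\Pi(dx)\le\inf_{r>0}\Big\{rL^2+\frac14\sum_j\frac{\mu_j}{n\mu_j+r}\Big\}.$$

(d) *Networks.* Let $\Pi$ be uniform on $\{-1,1\}^d$. Let $\mathcal F$ be the symmetric convex hull of the constant $2$ and the units $x'\mapsto(v^\top x'+v_0)_+$ with $\|v\|_1\le1$ and $|v_0|\le1$. By the contraction inequality, its Rademacher complexity is $O(\sqrt{\log(2d)/n})$. Yet $g(x')=(x^\top x'/d-\frac12)_+$ has $g(x)=\frac12$ and, by Hoeffding's inequality, $\int g^2d\Pi\le e^{-d/8}/4$. Thus $\varrho(x;n\Pi)\ge1/4$ at every $x$ for all $n\le e^{d/8}$.

## 5. Smoothness classes

### 5.1 The minimax rate for highest-density sets

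Let $\mathcal X=[0,1]^{d_X}$. The Hölder ball $\mathcal H^\beta(L)$ consists of the functions whose derivatives of order at most $\ell=\lceil\beta\rceil-1$ are bounded by $L$ and whose derivatives of order $\ell$ are $(\beta-\ell)$-Hölder with constant $L$. Let $\mathcal M_\beta$ be the set of kernels whose density lies in $\mathcal H^\beta(L)$ as a function of $(x,y)$. Let $\mathcal P_\beta\subset\mathcal M_\beta$ consist of those that satisfy Assumption 2.2 at every $x$.

**Theorem 5.1 (Minimax excess volume).** Let $\beta\ge1$, and let $L$ and then $K$ be sufficiently large. For $n\ge2$,
$$\inf_{\hat C}\ \sup_\Pi\ \sup_{P\in\mathcal P_\beta}\int R_P(\hat C,x)\,\Pi(dx)\ \asymp\ n^{-2\beta/(2\beta+d_X+\max\{d_X,d_Y\})},$$
where the infimum is over procedures that satisfy (1.1) for every kernel in $\mathcal M_\beta$ and every $\Pi$. The lower bound holds already for uniform $\Pi$. The upper bound holds for all $\beta>0$ and is attained by Algorithm 1 with a piecewise polynomial density estimate fitted on half of the sample.

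The procedure uses only $\alpha$, $\beta$ and $L$. Its validity needs no margin condition, and $\Pi$ need not have a density.

### 5.2 The exact constant

Let $x$ be an interior point of $\mathcal X\subset\mathbb R^d$, where $d=d_X$, and let $\beta>0$. In this subsection, $T$ denotes a polynomial of degree less than $\beta$. Let $\mathcal F$ be the Taylor class of measurable $g$ such that, for some $T$,
$$|g(x')-T(x'-x)|\le L|x'-x|^\beta\qquad(x'\in\mathcal X).$$
Let $V(u)$ be the smallest volume of a set of $P_x$-probability $u$, and let
$$\Omega_{\beta,d}=\max_T\Big\{T(0)-\int_{\mathbb R^d}\big(|T(v)|-|v|^\beta\big)_+^2\,dv\Big\}. \tag{5.1}$$

**Theorem 5.2 (Exact asymptotic price).** Let $\alpha\le1/2$. Let the design be random, with a density $f_X$ near $x$ that is continuous and positive at $x$. Let $P$ be interior and satisfy Assumption 2.2. Suppose that the Taylor remainder of $x'\mapsto P_{x'}(A)$ is $o(|x'-x|^\beta)$ uniformly in $A$, and that $\kappa=V''(\gamma)/V'(\gamma)$ exists and is positive. Then
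$$R_P^\star(x)=(1+o(1))\,\frac{\Omega_{\beta,d}}{t_\star}\,L^{d/(\beta+d)}\Big\{\frac{2\alpha(1-\alpha)\kappa}{nf_X(x)}\Big\}^{\beta/(\beta+d)}.$$
For $\beta\le2$, with $v_d$ the volume of the unit ball,
$$\Omega_{\beta,d}=\frac{\beta+d}{2\beta+d}\Big(\frac{\beta+d}{2\beta v_d}\Big)^{\beta/(\beta+d)}.$$

## 6. Discussion

For models defined by a convex symmetric class, one variational quantity decides whether conditional validity is affordable and what it costs. Random errors in the coverage cancel to first order in (1.1), and they enter the volume only through their square. This is why the price can be far below the error of estimating the coverage. We leave three questions open.

**Nonconvex classes.** Algorithm 1 can be run with the symmetric convex hull of any class. For sparse or single-index classes, this may be wasteful.

**Misspecification.** The union of our set with a split conformal set is conditionally valid in the model and marginally valid outside it. We have not determined the cost of requiring both guarantees.

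**Constants.** The constants of Algorithm 1 were chosen to simplify the proofs, and the procedure behind Theorem 5.2 uses $P$ and $f_X(x)$. A data-driven procedure with the exact constant would also need the shape error to be negligible.

## Appendix A. Proofs for Sections 2 and 3

### A.1 Proof of Lemma 2.3

Since $wg-g^2\le w^2/4$, we have $\varrho\le b(w)+\frac14\int w^2d\nu$ for every $w$. The closure of $\{(g(x),g):g\in\mathcal F_1\}$ in $\mathbb R\times L^2(\nu)$ is convex and weakly compact. Hence $(a,g)\mapsto a-\int g^2d\nu$ attains its maximum $\varrho$ there, at some $(a^*,g^*)$. With $w=2g^*$, the first-order condition states that $(a^*,g^*)$ also maximizes $a-\int wg\,d\nu$. By symmetry, $b(w)=a^*-2\int g^{*2}d\nu=\varrho-\frac14\int w^2d\nu$. The minimizer is unique by strict convexity. ∎

### A.2 Proof of Theorem 3.1

We prove a more general statement, which is also used in Appendix C.

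**Lemma A.1.** Let $P$ satisfy Assumption 2.2. Let $\mathfrak u$ be a function on $\mathcal Y$ with $\int\mathfrak u=0$, $\int_{C^\star}\mathfrak u\le-c_0<0$ and $|\mathfrak u|\le p(\cdot\mid x')$ for all $x'$. Let $Q^g$ have density $p(y\mid x')+g(x')\mathfrak u(y)$. If $\hat C(x)$ has coverage at least $\gamma$ under $Q^g$ for all $g\in\mathcal F_1$, then $R_P(\hat C,x)\ge c\varrho(x;\nu)$, where $c$ depends only on $K$ and $c_0$.

*Proof.* Write $R=R_P(\hat C,x)$, $\hat\gamma=P_x(\hat C(x))$ and $D=\lambda(\hat C(x)\triangle C^\star)$. Expectations are under $P=Q^0$. By (2.1),
$$\int_{\hat C\triangle C^\star}\Delta\ge\int_0^\infty(D-K\epsilon)_+d\epsilon=\frac{D^2}{2K}.$$
Since $\mathbb E\hat\gamma\ge\gamma$, identity (2.3) gives
$$\mathbb E(\hat\gamma-\gamma)\le KR,\qquad\mathbb ED^2\le2K^2R. \tag{A.1}$$

Choose $g\in\mathcal F_1$ with $g(x)-\int g^2d\nu\ge\varrho/2$, and put $a=g(x)$. Then $\varrho/2\le a\le1$ and $\int g^2d\nu\le a$. Let $\Lambda$ be the likelihood ratio of the sample under $Q^g$ and $P$. Since $\int\mathfrak u^2/p(\cdot\mid x')\le1$, both designs give
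$$\mathbb E(\Lambda-1)^2\le\exp\Big(\int g^2d\nu\Big)-1\le2a.$$
Moreover, $|\hat\gamma-\gamma|\le KD$ and $\int_{\hat C}\mathfrak u\le-c_0+KD$. Coverage under $Q^g$, the Cauchy–Schwarz inequality and (A.1) yield
$$\begin{aligned}0&\le\mathbb E\,\Lambda\Big(\hat\gamma-\gamma+a\int_{\hat C}\mathfrak u\Big)\\&\le KR+K\,\mathbb E|\Lambda-1|D-c_0a+Ka\,\mathbb E\Lambda D\\&\le KR+C\sqrt{aR}-c_0a.\end{aligned}$$
Hence $R\ge ca$. ∎

For Theorem 3.1, take $\mathfrak u=\{\lambda(C^\star)-1_{C^\star}\}/(2K)$. Then $|\mathfrak u|\le1/(2K)$. Since $P\in\mathcal M(\mathcal F/2)$, it follows that $Q^g\in\mathcal M(\mathcal F)$. The volumes of $C^\star$ and its complement are at least $\gamma/K$ and $\alpha/K$, so Lemma A.1 applies with $c_0=\alpha\gamma/(2K^3)$. ∎

## Appendix B. Proofs for Section 4

Let $f(r)=\mathbb E(r-\sigma\xi)_+=\sigma\log(1+e^{r/\sigma})$. Then $f'$ is the distribution function of $\sigma\xi$, and
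$$f'(r)\le e^{r/\sigma},\quad1-f'(r)\le e^{-r/\sigma},\quad0\le f''(r)\le\sigma^{-1}e^{-|r|/\sigma},\quad|f'''|\le f''/\sigma. \tag{B.1}$$

### B.1 Proof of Theorem 4.1

**Lemma B.1 (Noise increasing in convex order).** Let $(N_u)_{u_0<u<u_1}$ be a measurable family of centered random variables such that $u\mapsto\mathbb E(r-N_u)_+$ is nondecreasing for every $r$. Then, for every $z$,
$$\int_{u_0}^{u_1}\mathbb P(u+N_u\le z)\,du\ge z-u_0-\sup_u\mathbb E(z-u_1-N_u)_+.$$

*Proof.* Let $J(u)=\mathbb E(z-u-N_u)_+$. By the monotonicity assumption,
$$J(u)-J(u+\epsilon)\le\mathbb E\{(z-u-N_u)_+-(z-u-\epsilon-N_u)_+\}\le\epsilon\,\mathbb P(u+N_u\le z).$$
Integrate over $(u_0,u_1-\epsilon)$ and divide by $\epsilon$. The integral in the lemma is then at least the average of $J$ on $(u_0,u_0+\epsilon)$ minus its average on $(u_1-\epsilon,u_1)$. The first average is at least $z-u_0-\epsilon$ by Jensen's inequality. The second is at most $\epsilon+\sup_u\mathbb E(z-u_1-N_u)_+$. Let $\epsilon\to0$. ∎

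For $\pi\in[0,1]^n$, let $B_i$ be independent Bernoulli variables with means $\pi_i$, independent of the multipliers, and set
$$Z_\pi=\sum_iw_i(\eta_iB_i-\pi_i),\qquad H(r,\pi)=\mathbb Ef(r-Z_\pi).$$

**Lemma B.2 (Exponential multipliers).** Let $Z_\pi^{(i)}$ be $Z_\pi$ with $B_i$ replaced by one. Then
$$\frac{\partial H}{\partial\pi_i}(r,\pi)=(1-\pi_i)\,w_i^2\,\mathbb Ef''(r-Z_\pi^{(i)})\ge0.$$

*Proof.* Condition on the sum $Z'$ of the other terms, and put $\varphi(v)=f(r-Z'-w_iv)$. With $q=\pi_i$, the derivative of $q\,\mathbb E\varphi(\eta-q)+(1-q)\varphi(-q)$ is
$$\mathbb E\varphi(\eta-q)-\varphi(-q)-q\,\mathbb E\varphi'(\eta-q)-(1-q)\varphi'(-q).$$
Integration by parts gives $\mathbb E\varphi(\eta-q)-\varphi(-q)=\mathbb E\varphi'(\eta-q)$, and the same identity holds for $\varphi'$. The derivative therefore equals
$$(1-q)\{\mathbb E\varphi'(\eta-q)-\varphi'(-q)\}=(1-q)\,\mathbb E\varphi''(\eta-q).\qquad∎$$

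To prove the theorem, let $t(u)$, $0<u<1$, be the quantile function of $S_0$, so that $\mathbb P\{S_0<t(u)\}\le u$. Put $\pi_i(u)=\mathbb P\{S_i<t(u)\}$ and $N_u=\hat F(t(u))-\sum_iw_i\pi_i(u)$. The hypothesis gives $\hat F(t(u))\le u+b+N_u$.

We have $\mathbb E(r-N_u)_+=H(r,\pi(u))$. By Lemma B.2, this is nondecreasing in $u$ and at most $H(r,\mathbf 1)=\mathbb E(r-\bar N)_+$. Since $S_0$ is independent of $\hat F$, Lemma B.1 with $z=\tau-b$ gives
$$\mathbb P\{\hat F(S_0)\le\tau\}\ge\int_0^1\mathbb P(u+N_u\le z)\,du\ge z-\mathbb E(z-1-\bar N)_+=\mathbb E\min\{1,z-\bar N\}.\qquad∎$$

### B.2 Proof of Theorem 4.2

Condition on $\hat a$. For $Q\in\mathcal M(\mathcal F)$, each function $x'\mapsto Q_{x'}(s<t)$ belongs to $\mathcal F_1$. Hence Theorem 4.1 applies with $b=b(w)$, which proves (i).

For (ii), write $\varrho=\varrho(x;\hat\nu)$. Since volumes are at most one, we may assume that $61\varrho\le\alpha^2$. If $N$ is centered with variance at most $61\varrho$, the inequality $(r-a)_+\le r^2/(4a)$ with $a=\alpha/2$ gives
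$$z_0-\mathbb E(z_0-1-N)_+\ge\gamma\quad\text{for }z_0=\gamma+61\varrho/(2\alpha). \tag{B.2}$$
By Lemma 2.3, $b\le\varrho$ and $|w|^2\le4\varrho=\sigma^2/4$. Since $\operatorname{Var}\xi<3.3$, (B.2) applies to $\bar N$. Thus $\gamma\le\tau-b\le z_0$, and $z:=\tau+b$ lies in $[\gamma,\gamma+C\varrho]$.

*Step 1: calibration for a fixed ranking.* For i.i.d. uniform points $U_0,\dots,U_k$ of $\mathcal Y$, the probability that all others precede $U_0$ is $\int s^kd\lambda=1/(k+1)$. Hence $s$ is uniform on $[0,1]$ under $\lambda$. The functions $\pi_i(t)=P_{X_i}(s<t)$ and $\pi_0(t)=P_x(s<t)$ are therefore $K$-Lipschitz, and $|\sum_{i\ge1}w_i\pi_i-\pi_0|\le b$.

Let $u(y)=\pi_0(s(y))$. This rank is uniform under $P_x$, and
$$P_x\{\hat a(Y)>\hat a(y)\}\le u(y)\le P_x\{\hat a(Y)\ge\hat a(y)\}. \tag{B.3}$$
Put $W(y)=\exp\{-|u(y)-\gamma|/\sigma\}$ and $\phi(y)=\mathbb P\{y\in\hat C(x)\mid\hat a\}$. With $\pi=(\pi_i)_{i\ge1}$ evaluated at $s(y)$,
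$$\mathbb Ef'(\gamma-u(y)-Z_\pi)\le\phi(y)\le\mathbb Ef'(z-u(y)-Z_\pi). \tag{B.4}$$
For $|r|\le1/2$,
$$\mathbb Ee^{r(\eta_iB_i-\pi_i)}=e^{-r\pi_i}\Big(1+\frac{\pi_ir}{1-r}\Big)\le e^{2r^2},\qquad\mathbb Ee^{r(\eta_i-\pi_i)}\le2e^{1/2}.$$
Since $|w|\le\sigma/2$, the expectations of $\exp(\pm Z_\pi/\sigma)$ and $\exp(\pm Z_\pi^{(i)}/\sigma)$ are bounded by an absolute constant. By (B.1), (B.4) and Lemma B.2,
$$|\phi(y)-1\{u(y)\le\gamma\}|\le CW(y),\qquad\frac{\partial H}{\partial\pi_i}(z-u,\pi)\le\frac{Cw_i^2}{\sigma}e^{-|u-\gamma|/\sigma}. \tag{B.5}$$

The function $t\mapsto H(z-\pi_0(t),\pi(t))$ is absolutely continuous. It equals $f(z)$ at $t=0$ and is nonnegative at $t=1$. Integrating its derivative and using (B.4) and (B.5), we obtain
$$\int\phi\,dP_x\le f(z)+\sum_i\int_0^1\frac{\partial H}{\partial\pi_i}\,d\pi_i(t)\le\gamma+C\varrho+C\sigma\int W\,d\lambda. \tag{B.6}$$
Here we also used $f(z)\le z+\sigma e^{-\gamma/\sigma}\le z+\sigma^2/\gamma$.

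*Step 2: the error of the ranking.* By (2.1), every nonincreasing $\varphi\ge0$ satisfies
$$\int\varphi(\Delta)\,d\lambda\le K\int_0^\infty\varphi(r)\,dr. \tag{B.7}$$
For $\epsilon>0$, let $E_\epsilon=\{y':|\hat a(y')-p(y')|>\frac14\max(\epsilon,\Delta(y'))\}$. By (B.7),
$$\mathbb E\lambda(E_\epsilon)\le K\epsilon\,\bar\Theta(\epsilon),\qquad\bar\Theta(\epsilon):=\Theta(\epsilon/4)+\frac1\epsilon\int_\epsilon^\infty\Theta(r/4)\,dr.$$
The function $\bar\Theta$ is nonincreasing, and $\int_0^\infty\epsilon\bar\Theta(\epsilon)d\epsilon=32\delta^2$.

Fix $y$ with $\epsilon=\Delta(y)\in(0,K]$. By Markov's inequality, outside an event of probability $C\bar\Theta(\epsilon)$ we have $y\notin E_\epsilon$ and $\lambda(E_\epsilon)\le\epsilon/(4K^4)$. Suppose that this holds and that $p(y)=t_\star+\epsilon$. Every $y'\notin E_\epsilon$ with $p(y')<t_\star+\epsilon/2$ then satisfies $\hat a(y')<t_\star+3\epsilon/4\le\hat a(y)$. By (B.3) and (2.2),
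$$u(y)\le P_x\{p\ge t_\star+\epsilon/2\}+K\lambda(E_\epsilon)\le\gamma-\frac{\epsilon}{4K^3}.$$
If $p(y)=t_\star-\epsilon$, the symmetric argument gives $u(y)\ge\gamma+\epsilon/(4K^3)$. With (B.5), it follows that
$$\mathbb P\{y\in\hat C\triangle C^\star\}+\mathbb EW(y)\le C\varphi(\Delta(y)),\qquad\varphi(\epsilon):=\bar\Theta(\epsilon)+e^{-c\epsilon/\sigma}.$$

*Step 3: integration.* Since $\epsilon\varphi(\epsilon)\le2\int_{\epsilon/2}^\infty\varphi$ and this bound is nonincreasing in $\epsilon$, (B.7) gives
$$\int\Delta\,\varphi(\Delta)\,d\lambda\le4K\int_0^\infty r\varphi(r)\,dr\le C(\delta^2+\sigma^2).$$
This bounds $\mathbb E\int_{\hat C\triangle C^\star}\Delta$ up to a constant. It also bounds the integral of $\mathbb EW$ over $\{p<t_\star/2\}$ up to a constant, because $\Delta\ge\alpha/2$ there. On the complement,
$$\int_{\{p\ge t_\star/2\}}W\,d\lambda\le\frac2\alpha\int W\,dP_x\le\frac{4\sigma}\alpha.$$
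Hence (B.6) gives $\mathbb EP_x(\hat C)-\gamma\le C(\varrho+\delta^2)$, and (2.3) completes the proof. ∎

### B.3 Proof of Theorem 4.3

The lower bound is Theorem 3.1. For a fixed design, the upper bound is Theorem 4.2 with $\hat a=p$.

For a random design, take $\hat a=p$, let $w$ and $b$ be given by Lemma 2.3 for $\nu=n\Pi$, and let $\sigma=4\sqrt\varrho$. We may again assume that $61\varrho\le\alpha^2$. Extend the sample to an infinite i.i.d. sequence, let $n'$ be an independent Poisson variable with mean $n/2$, and set
$$\hat F(t)=2\sum_{i\le n'}w(X_i)1\{S_i<t\}+\sigma\xi,\qquad\hat C=\{y:\hat F(s(y))\le b+z_0\}.$$
The actual procedure returns $\hat C$ if $n'\le n$ and $\mathcal Y$ otherwise. This change cannot lower the coverage, and it adds expected volume at most $\mathbb P(n'>n)\le2/n\le8\varrho$. At test covariates other than $x$, it returns $\mathcal Y$.

*Validity.* Under any $Q$,
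$$\hat F(t)=\int w(x')Q_{x'}(s<t)\,\nu(dx')+Z_t+\sigma\xi,$$
where $Z_t$ has independent centered increments and $\mathbb EZ_t^2\le2\int w^2d\nu\le8\varrho$. By Jensen's inequality, $Z_t+\sigma\xi$ increases in convex order. Lemma B.1 and (B.2) then give validity, as in the proof of Theorem 4.1.

*Volume.* Under $P$, Doob's inequality gives $\mathbb E(Z^*)^2\le C\varrho$ for $Z^*=\sup_t|Z_t|$. Step 2 above, with $E_\epsilon$ empty, shows that $C^\star=\{u\le\gamma\}$ up to a null set and that $\Delta\le C|u-\gamma|$. Almost every point of $\hat C\triangle C^\star$ has $|u-\gamma|\le Z^*+\sigma|\xi|+C\varrho$. Since $p\ge1/K$, we obtain $\mathbb E\int_{\hat C\triangle C^\star}\Delta\le C\varrho$.

For the coverage, let $z=z_0+2b$ and $G_t=z-\pi_0(t)-Z_t$. Dynkin's formula for $\mathbb Ef(G_t)$ gives
$$\mathbb EP_x(\hat C)\le f(z)+\frac12\iint\mathbb E\{f(G_t-2w)-f(G_t)+2wf'(G_t)\}\,P_{x'}(s\in dt)\,\nu(dx'),$$
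where $w=w(x')$. We have $P_{x'}\le K^2P_x$ and, for every $r$,
$$\int\mathbb Ef''(G_t-r)\,d\pi_0(t)\le\frac1\sigma\,\mathbb E\int_{\mathbb R}e^{-(|v|-Z^*)_+/\sigma}dv=2+\frac{2\,\mathbb EZ^*}\sigma\le C.$$
By Taylor's formula with integral remainder, the double integral is at most $C\int w^2d\nu\le C\varrho$. Now apply (2.3). ∎

### B.4 Proof of Theorem 4.4

(i) Let $\Pi'$ be the empirical distribution of $X_0,\dots,X_n$. For $g\in\mathcal F_1$ with $g(X_0)\ge0$, we have $g(X_0)^2\le g(X_0)$. Testing with $g/2$ gives
$$\varrho(X_0;n\Pi')\ge\frac{g(X_0)}2-\frac14\sum_{i=0}^ng(X_i)^2\ge\frac14\Big\{g(X_0)-\sum_{i=1}^ng(X_i)^2\Big\}.$$
By exchangeability, $\mathbb E\varrho(X_0;\hat\nu)\le4\,\mathbb E\int\varrho(x;n\Pi')\,\Pi'(dx)\le4\mathfrak r_n$.

(ii) Combine Theorem 3.1 with (i) and Theorem 4.2 for $\hat a=p$.

(iii) The sequence $\mathfrak r_n$ is nonincreasing. If $\Pi$ is uniform on $m$ points with spikes of height $\epsilon$, then $\varrho(x_j;n\Pi)\ge\epsilon-2n/m$. Letting $m\to\infty$ gives $\mathfrak r_n\ge\mathfrak h$.

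Conversely, let $0<\epsilon<\epsilon'<\lim\mathfrak r_n$. For each $n$, there is a $\Pi_n$ under which $A_n=\{x:\varrho(x;n\Pi_n)>\epsilon\}$ has mass at least $\epsilon'-\epsilon$. For $x\in A_n$, select $g_x$ measurably from the countable subclass so that $g_x(x)>\epsilon$ and $\int g_x^2d\Pi_n\le1/n$. If $x_1,\dots,x_m$ are i.i.d. from $\Pi_n(\cdot\mid A_n)$, then
$$\mathbb E\sum_{i\ne j}g_{x_j}(x_i)^2\le\frac{m^2}{n(\epsilon'-\epsilon)}.$$
For large $n$, this is less than $m^{-2}$, so some realization has the spike property. Hence $\mathfrak h\ge\epsilon$. ∎

## Appendix C. Proofs for Section 5

### C.1 Proof of Theorem 5.1

Let $\mathcal F$ be the ball $\mathcal H^\beta(L)$ on $\mathcal X$. Differentiation under the integral sign shows that $\mathcal M_\beta\subset\mathcal M(\mathcal F)$.

*Step 1: projection kernels.* Partition $\mathcal X$ into cubes of side $h$. For any $\Pi$, let $k$ be the kernel of the projection in $L^2(\Pi)$ onto the piecewise polynomials of degree at most $\ell$, and let $\Upsilon(x)=1+\int|k(x,\cdot)|d\Pi$. The kernel vanishes across different cubes, and the integral of $k(x,x)$ over each cube is at most $C$. By the Cauchy–Schwarz inequality, $(\Upsilon(x)-1)^2$ is at most $k(x,x)$ times the mass of the cube containing $x$. With Taylor's theorem, we obtain
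$$\int k(x,x)\,d\Pi\le Ch^{-d_X},\qquad\int\Upsilon^2d\Pi\le C,\qquad\Big|g(x)-\int k(x,\cdot)g\,d\Pi\Big|\le Ch^\beta\Upsilon(x). \tag{C.1}$$
The last bound holds for $\Pi$-almost every $x$, simultaneously for all $g\in\mathcal F$. Therefore $\varrho(x;n\Pi)\le Ch^\beta\Upsilon(x)+k(x,x)/(4n)$, and $h\asymp n^{-1/(\beta+d_X)}$ gives $\mathfrak r_n\le Cn^{-\beta/(\beta+d_X)}$.

*Step 2: the density estimate.* Let $(X_i,Y_i)_{i\le m}$, $m=\lfloor n/2\rfloor$, be the fitting sample, and let $X_0$ be the test covariate. Apply Step 1, with a new $h$, to the empirical distribution of $X_0,\dots,X_m$. Set $v_i=k(X_0,X_i)/(m+1)$, so that $\sum_{i\ge0}v_i^2=v_0\le1$. Let $k_\lambda$ be the analogous kernel for $\lambda$ on $\mathcal Y$, and define
$$\hat a(y\mid X_0)=\sum_{i=1}^mv_i\,k_\lambda(y,Y_i).$$

We condition on the covariates and put $M=h^{-d_Y}$. The kernel $k_\lambda(y,\cdot)$ is bounded by $CM$, is supported on a cube of volume $1/M$, and reproduces polynomials of degree $\ell$. By (C.1), the bias of $\hat a(y\mid X_0)$ is at most $Ch^\beta\Upsilon(X_0)+Kv_0$.

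For the noise, let $\epsilon\ge C\sqrt{Mv_0}$, and call $i$ large if $M|v_i|>\epsilon$. Each large term is nonzero with probability at most $K/M$. The absolute means of the large terms sum to at most $CMv_0/\epsilon\le\epsilon/2$. The centered sum of the remaining terms has fourth moment at most $C(Mv_0)^2+CM^3\sum_{i\text{ not large}}v_i^4$. Hence, for every $y$,
$$\mathbb P\{|\hat a-\mathbb E\hat a|>\epsilon\}\le\frac{C(Mv_0)^2}{\epsilon^4}+\frac CM\sum_i\min\Big\{1,\Big(\frac{Mv_i}\epsilon\Big)^4\Big\}.$$
Integration against $\epsilon\,d\epsilon$ gives $\delta^2\le C\{h^{2\beta}\Upsilon(X_0)^2+Mv_0\}$. By exchangeability and (C.1),
$$\mathbb E\delta^2\le C\big(h^{2\beta}+h^{-d_X-d_Y}/n\big).$$
Take $h\asymp n^{-1/(2\beta+d_X+d_Y)}$ and run Algorithm 1 on the other half of the sample. Theorem 4.2, Theorem 4.4(i) and Step 1 give the upper bound.

*Step 3: lower bounds.* Let $\Pi$ be uniform. We use Theorem 4.2(i) of Ohn (2026), which holds for $\beta\ge1$ and large $L$. It concerns a class of bounded conditional densities in $\mathcal H^\beta(L)$ that satisfy a two-sided margin condition with exponent one at every $x$. It states that every predictive set has
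$$\sup_P\mathbb E_P\int\frac1{t_\star(x)}\int_{\hat C(x)\triangle C^\star(x)}\Delta\,d\lambda\,dx\ge c\,n^{-2\beta/(2\beta+d_X+d_Y)},$$
even with the outer integral restricted to a subcube. That class lies in our $\mathcal P_\beta$ for large $K$. For a valid procedure, (2.3) transfers the bound to the excess volume.

For the other term, let $p(y\mid x)=p_0(y)$ be the truncated Gaussian base density of that class. It is bounded away from zero and lies in $\mathcal H^\beta(L/2)$. Choose a smooth $\mathfrak u$ with $\int\mathfrak u=0$ and $\int_{C^\star}\mathfrak u<0$. Scale it so that $|\mathfrak u|\le\min p_0$ and $g(x)\mathfrak u(y)\in\mathcal H^\beta(L/2)$ for all $g\in\mathcal F_1$. Then every $Q^g$ of Lemma A.1 lies in $\mathcal M_\beta$.

A smooth bump at $x$ of width $h=n^{-1/(\beta+d_X)}$ and height $ch^\beta$, for small $c$, shows that $\varrho(x;n\Pi)$ is at least of order $h^\beta$. Lemma A.1 therefore gives the lower bound $cn^{-\beta/(\beta+d_X)}$. The larger of the two bounds is the stated rate. ∎

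### C.2 Proof of Theorem 5.2

We take $x=0$ and set
$$\theta=2\alpha\gamma\kappa,\qquad h=\Big\{\frac\theta{nf_X(0)L}\Big\}^{1/(\beta+d)},\qquad a_n=Lh^\beta,\qquad n_h=nf_X(0)h^d=\frac\theta{a_n}.$$
We must show that $t_\star R_P^\star(0)/a_n\to\Omega:=\Omega_{\beta,d}$. The function $V$ is convex, its derivative is bounded, and $t_\star V'(u)=1+\kappa(u-\gamma)+o(u-\gamma)$. Fix $\epsilon\in(0,\alpha/3)$. Limits are taken as $n\to\infty$ with $\epsilon$ fixed, and $C$ does not depend on $\epsilon$.

*Step 1: the variational problem.* The objective in (5.1) is finite, concave and differentiable. It tends to $-\infty$ as the coefficients of $T$ grow, so it has a maximizer $T^*$. The function $\psi=\operatorname{sgn}(T^*)(|T^*|-|\cdot|^\beta)_+$ is continuous with compact support. The first-order condition is $2\int\psi T=T(0)$ for all $T$. Taking $T=T^*$ gives
$$\Omega=\psi(0)-\int\psi^2=2\int|\psi(v)||v|^\beta dv+\int\psi^2. \tag{C.2}$$
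For $\beta\le2$, the constant $T^*=r^\beta$ with $r^{\beta+d}=(\beta+d)/(2\beta v_d)$ satisfies the first-order condition by symmetry. Then $\int\psi^2=\beta r^\beta/(2\beta+d)$, which gives the explicit formula.

*Step 2: the lower bound.* Let
$$\mathfrak u=p(\cdot\mid0)\Big(\frac{1_{\mathcal Y\setminus C^\star}}\alpha-\frac{1_{C^\star}}\gamma\Big),\qquad g=(1-\epsilon)a_n\psi(\cdot/h),$$
and let $Q$ have density $p(y\mid x')+g(x')\mathfrak u(y)$, which is positive for large $n$. We have $\int_{C^\star}\mathfrak u=-1$ and $|\int_A\mathfrak u|\le1$ for all $A$.

The Taylor remainder of $g$ is at most $(1-\epsilon)L|x'|^\beta$ everywhere. It is uniformly $o(|x'|^\beta)$ outside any fixed neighborhood of zero. The remainder of $P_{x'}(A)$ is at most $\epsilon L|x'|^\beta$ in some such neighborhood and at most $L|x'|^\beta/2$ elsewhere. Hence $Q\in\mathcal M(\mathcal F)$ for large $n$.

The likelihood ratio is $\Lambda=\prod_i(1+l_i)$, where $l_i=g(X_i)\mathfrak u(Y_i)/p(Y_i\mid X_i)$ is centered and $O(a_n)$. As $x'\to0$, $P_{x'}$ converges to $P_0$ in total variation, so $\int\mathfrak u^2/p(\cdot\mid x')\to1/(\alpha\gamma)$. Therefore
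$$\chi^2:=n\,\mathbb El_1^2=(1+o(1))\,2\kappa(1-\epsilon)^2a_n\int\psi^2.$$
For $k\le4$, we have $\mathbb E\Lambda^k=1+\binom k2\chi^2+o(a_n)$. Consequently, $\mathbb E(\Lambda-1)^2=\chi^2+o(a_n)$ and $\mathbb E(\Lambda-1)^4=o(a_n)$.

Let $\hat C$ be valid, with $R$, $\hat\gamma$ and $D$ as in Lemma A.1. We may assume that $R=O(a_n)$. Validity under $Q$ and (A.1) give
$$\mathbb E\Lambda(\hat\gamma-\gamma)\ge g(0)(1-C\,\mathbb E\Lambda D)=g(0)(1-o(1)).$$
Let $\Gamma(r)=t_\star\{V(\gamma+r)-V(\gamma)\}-r$ on $[-\gamma,\alpha]$. This function is convex, with $\Gamma(r)\sim\kappa r^2/2$ at zero, and so it is bounded below by a positive multiple of $r^2$. Its convex conjugate thus satisfies $\Gamma^*(v)\le(1+\epsilon)v^2/(2\kappa)+C_\epsilon v^4$. Since $\lambda(\hat C)\ge V(\hat\gamma)$,
$$\begin{aligned}t_\star R&\ge\mathbb E\{\hat\gamma-\gamma+\Gamma(\hat\gamma-\gamma)\}\\&\ge\mathbb E\Lambda(\hat\gamma-\gamma)-\mathbb E\Gamma^*(\Lambda-1)\\&\ge a_n\Big\{(1-\epsilon)\psi(0)-\int\psi^2-o(1)\Big\}.\end{aligned}$$
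Letting $\epsilon\to0$ and using (C.2) proves the lower bound.

*Step 3: the weights.* Let $\tilde X_i=X_i/h$ and
$$w_i=n_h^{-1}\big[2\psi(\tilde X_i)+T_n(\tilde X_i)1\{|\tilde X_i|\le1\}\big],$$
where $T_n$ is chosen so that $\sum_iw_iT(\tilde X_i)=T(0)$ for all $T$. For any finite collection of bounded, compactly supported functions $\varphi$, Bernstein's inequality gives $n_h^{-1}\sum_i\varphi(\tilde X_i)=\int\varphi+o(1)$ uniformly on a design event of probability $1-o(a_n)$. We return $\mathcal Y$ off this event and condition on covariates in it.

By the first-order condition, $T_n$ exists and tends to zero. Put $b=L\sum_i|w_i||X_i|^\beta$ and $\omega=|w|$. Then $\omega^2\asymp a_n$, $\max_i|w_i|=O(\omega^2)$ and, by (C.2),
$$b+\theta\omega^2/4=a_n(\Omega+o(1)). \tag{C.3}$$
Every $g\in\mathcal F$ satisfies $|\sum_iw_ig(X_i)-g(0)|\le b$. If also $|g|\le1$, its Taylor polynomial is bounded on a fixed ball and has bounded coefficients. Hence, uniformly in $Q\in\mathcal M(\mathcal F)$, in $A$ and in the $i$ with $w_i\ne0$,
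$$Q_{X_i}(A)=Q_0(A)+o(1). \tag{C.4}$$

*Step 4: a procedure with less added noise.* Take $\hat a=p(\cdot\mid0)$, and let $t_-$ satisfy $P_0(s<t_-)=\gamma-\epsilon$. Let the $\zeta_i$ be independent symmetric signs multiplied by $(2\gamma-1+5\epsilon)^{1/2}\le1$. With $\sigma=\epsilon\omega$ and $\tau=\gamma+b+\epsilon\omega^2$, define
$$\hat F(t)=\sum_iw_i\big[1\{S_i<t\}+\zeta_i1\{t_-\le S_i<t\}\big]+\sigma\xi,\qquad\hat C=\{s<t_-\}\cup\{\hat F(s)\le\tau\}.$$

Fix $Q\in\mathcal M(\mathcal F)$, and let $\pi_i^-=Q_{X_i}(s<t_-)$. For $\pi_i\ge\pi_i^-$, let the independent variables $M_i$ equal $1$, $1+\zeta_i$ and $0$ with probabilities $\pi_i^-$, $\pi_i-\pi_i^-$ and $1-\pi_i$. Redefine $Z_\pi=\sum_iw_i(M_i-\pi_i)$, and keep $H(r,\pi)=\mathbb Ef(r-Z_\pi)$. With $\varphi$ as in Lemma B.2, the conditional derivative in $\pi_i$ is
$$\mathbb E\varphi(1+\zeta_i-\pi_i)-\varphi(-\pi_i)-\mathbb E\varphi'(M_i-\pi_i).$$
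Since $|w_i|/\sigma\to0$, the last bound of (B.1) gives $\varphi''=\varphi''(0)(1+o(1))$ uniformly on $[-2,2]$. By Taylor's formula, the display equals $\frac12\varphi''(0)\{1-2\pi_i+\zeta_i^2+o(1)\}$. Thus, uniformly in all arguments,
$$\frac{\partial H}{\partial\pi_i}(r,\pi)=\frac{w_i^2}2\{2(\gamma-\pi_i)+5\epsilon+o(1)\}\,\mathbb Ef''(r-Z_\pi). \tag{C.5}$$

*Step 5: validity.* Let $u_0=Q_0(s<t_-)$ and $u_1=\gamma+2\epsilon$. If $u_0\ge\gamma$, the coverage is at least $\gamma$. Otherwise, define $t(u)$, $\pi_i(u)$ and $N_u$ as in the proof of Theorem 4.1. For $u\in(u_0,u_1)$, we have $t(u)\ge t_-$, and $\pi_i(u)\le\gamma+2\epsilon+o(1)$ by (C.4). Hence (C.5) is nonnegative on this range for large $n$, and Lemma B.1 applies. The coverage is at least
$$u_0+\int_{u_0}^{u_1}\mathbb P(u+N_u\le\gamma+\epsilon\omega^2)\,du\ge\gamma+\epsilon\omega^2-\sup_u\mathbb E(-\epsilon-N_u)_+.$$
The last term is at most $\sup_u\mathbb EN_u^4/\epsilon^3=O(\omega^4)$, uniformly in $Q$. So $\hat C$ is valid for all large $n$.

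*Step 6: volume.* Under $P$, the bias $b'=\sup_A|\sum_iw_iP_{X_i}(A)-P_0(A)|$ is $o(a_n)$. Put $z=\tau+b'$, and parametrize the scores by $u=P_0(s<t)$, so that $t=V(u)$. Each $\pi_i$ is $K^2$-Lipschitz in $u$, and $\pi_i=u+o(1)$ when $w_i\ne0$. A response of rank $u$ is included with probability at most
$$\phi(u)=\begin{cases}1,&u<\gamma-\epsilon,\\ \mathbb Ef'(z-u-Z_{\pi(u)}),&u\ge\gamma-\epsilon.\end{cases}$$
Therefore
$$t_\star R\le\Big(\int_0^1\phi\,du-\gamma\Big)+\int_0^1\big(\phi(u)-1\{u\le\gamma\}\big)\big(t_\star V'(u)-1\big)\,du. \tag{C.6}$$

At $u=\gamma+r\omega$, the Lindeberg theorem shows that $(Z_{\pi(u)}+\sigma\xi)/\omega$ converges in law to a symmetric variable $G$. This limit is a Gaussian variable plus an independent $\epsilon\xi$, and $\mathbb EG^2\le\alpha\gamma+C\epsilon$. Hence $\phi(u)\to\mathbb P(G>r)$, and $\omega\,\mathbb Ef''(z-u-Z_{\pi(u)})$ converges to the density of $G$ at $r$.

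By (B.1) and Hoeffding's lemma, both $|\phi(u)-1\{u\le\gamma\}|$ and $\omega\,\mathbb Ef''(z-u-Z_{\pi(u)})$ are at most $C_\epsilon e^{-|r|/\epsilon}$. Dominated convergence shows that the second term of (C.6) is $(\kappa\,\mathbb EG^2/2+o(1))\,\omega^2$. It also gives
$$\int_{\gamma-\epsilon}^1\mathbb Ef''\,du\to1,\qquad\int_{\gamma-\epsilon}^1|u-\gamma|\,\mathbb Ef''\,du\to0.$$

For the first term of (C.6), integrate the derivative of $u\mapsto H(z-u,\pi(u))$ over $[\gamma-\epsilon,1]$. This function is nonnegative, and its value at the left endpoint is $z-\gamma+\epsilon+O(\omega^4)$. By (C.5) and the last display,
$$\int_0^1\phi\,du-\gamma\le z-\gamma+C\epsilon\omega^2+o(\omega^2)\le b+C\epsilon\omega^2+o(a_n).$$
Combining the two terms with (C.3), and using $\theta/4=\kappa\alpha\gamma/2$, we obtain $t_\star R\le a_n\{\Omega+C\epsilon+o(1)\}$. Letting $\epsilon\to0$ completes the proof. ∎
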